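\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\title{Models for Depth-zero Representations and the Kottwitz Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\bar{\mathbb{Q}}_\ell}
\newcommand{\Ap}{\mathbb{A}}
\newcommand{\bK}{\breve K}
\newcommand{\bG}{\breve G}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
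\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\de}{\,d\mathbf{e}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{abstract}
Aubert and Cunningham expressed the parahoric restrictions of a supercuspidal depth-zero representation of an unramified $p$-adic group through a formal sum of coefficient systems of character sheaves, called a model. We construct models for all depth-zero representations of finite length of any connected reductive group $G$ over any non-archimedean local field, and we determine their ambiguity exactly. A Frobenius-stable coefficient system defines the compact part of a virtual depth-zero character on each of the groups $G_b$ indexed by the Kottwitz set $B(G)$. We prove that the families so obtained from irreducible admissible coefficient systems are linearly independent, and that they span precisely the families whose Jacquet modules depend exponentially on $b$. This is a $p$-adic form of Lusztig's theorem that character sheaves give a basis of the class functions on a finite reductive group.
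\end{abstract}

\maketitle

\section*{Introduction}

In 2005 Anne-Marie Aubert and Clifton Cunningham proposed a way to apply character sheaves to the characters of $p$-adic groups \cite{AC}. Guided by the work of Schneider and Stuhler \cite{SS}, they placed a sum of character sheaves on the reductive quotient attached to each facet of the building, and linked these sheaves by parabolic restriction. A \emph{model} for a representation $\pi$ is a linear combination of such coefficient systems, admissible and Frobenius-stable, whose characteristic function at each facet is the character of the parahoric restriction of $\pi$. Their main results \cite[Theorems 5.4 and 5.6]{AC} state that supercuspidal depth-zero representations have models, and that a model computes the character at regular elliptic elements. The group is assumed to be unramified, with all facet stabilizers parahoric.

For a finite reductive group, Lusztig's theorem gives more than the existence of an expansion: the characteristic functions of character sheaves form a basis \cite[25.2]{CS}. Here we prove a basis theorem for an arbitrary connected reductive group $G$ over a non-archimedean local field $K$. The literal analogue is false. Every depth-zero representation of finite length does have a model, but already for $\SL(2)$ the characteristic functions of irreducible admissible coefficient systems are linearly dependent on $G(K)$.

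The missing information lives on other groups. A Frobenius-stable coefficient system has a characteristic function on $G_b(K)$ for every $b$ in the Kottwitz set $B(G)$, basic or not. So we ask when a whole family $(\pi_b)_{b\in B(G)}$ of virtual depth-zero representations has a common model. A Levi subgroup $L$ of $G_b$ is also a Levi subgroup of $G_{\lambda(\varpi)b}$, for every cocharacter $\lambda$ of its split centre; here $\varpi$ is a uniformizer. Call the family \emph{exponential} if the parahoric restrictions of the Jacquet module $\Jac_L\pi_{\lambda(\varpi)b}$ always depend on $\lambda$ as a finite linear combination of characters. Our main theorem says:

\smallskip
\noindent\emph{A family has a model if and only if it is exponential, and the model is then unique. Every linear combination of Frobenius-stable admissible coefficient systems is the model of a family. Any finitely many members of the family may be prescribed arbitrarily.}
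\smallskip

\noindent We prove this in each degree for the Kottwitz homomorphism, so disconnected stabilizers are included. Models then compute characters on all elements that are compact modulo the centre. There is no condition on ramification, on the characteristic of $K$, or on the residue field.

The closest earlier work is the following. Lusztig \cite{Lu15} constructed unipotent almost characters of $p$-adic groups from representations of relative affine Weyl groups, and conjectured that they span the same space as the unipotent characters on compact elements. Bezrukavnikov and Varshavsky \cite{BV} proved an analogue for depth-zero supercuspidal representations in general position, over $\mathbb{F}_q((t))$ with $p$ large. Recently He, Heleodoro and Zhu \cite{HHZ} classified the simple tame character sheaves on the unit Newton stratum of a loop group by modules over twisted group algebras; see also \cite{Li} for gluing along parabolic restriction. Our Theorem~\ref{theorem: classification} is the elementary counterpart of their classification for coefficient systems. The new point is the comparison with characters on all of $B(G)$. That all the groups $G_b$ should be taken together is a principle familiar from the categorical local Langlands correspondence \cite{Zhu}. Formulas for depth-zero characters beyond the elliptic set are due to Meyer and Solleveld \cite{MS} and to Waldspurger \cite{W1}, who also studied the distributions built from functions on reductive quotients when $p$ is large \cite{W2}. We do not express the coefficients of a model in terms of Langlands parameters; that problem is the subject of the conjectures in \cite{Lu15,ACR}.

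\centerline{*\ *\ *}

Section~\ref{section: notions} collects what we need about character sheaves and buildings. Unlike \cite{AC}, we keep the equivariant structure of a coefficient system as part of the data. In Section~\ref{section: admissible} we identify coefficient systems with representations of a groupoid of cuspidal data, whose automorphism groups are lattices up to scalars and finite index. In Section~\ref{section: frobenius} we sort the Frobenius-twisted conjugacy classes of this groupoid according to $B(G)$. The classes lying over $b$ turn out to carry exactly the same information as characteristic functions on $G_b(K)$. Section~\ref{section: representations} passes to representations and proves the main theorem. Section~\ref{section: examples} treats $\SL(2)$ and corrects one of the models listed in \cite{AC}. No result of \cite{AC} is used in our proofs.

The principal results are:
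\begin{itemize}
\item Theorem~\ref{theorem: comparison}, which matches twisted class functions with characteristic functions on the groups $G_b$;
\item Theorem~\ref{theorem: distributions}, which attaches a virtual character to each characteristic function;
\item Theorem~\ref{theorem: models}, the existence and uniqueness theorem for models;
\item Corollary~\ref{corollary: canonical}, which gives a distinguished model with explicit coefficients.
\end{itemize}

\tableofcontents

\section{Fundamental notions}\label{section: notions}

\subsection{Fields and groups}

Let $K$ be a non-archimedean local field with uniformizer $\varpi$ and residue field $\mathbb{F}_q$ of characteristic $p$. Let $\bK$ be the completion of a maximal unramified extension, $k$ its residue field and $\sigma$ its Frobenius automorphism. Sheaves, functions and representations have coefficients in $\EE$, with $\ell\ne p$. We identify this field with $\mathbb{C}$.

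Let $G$ be a connected reductive group over $K$. Put $\bG=G(\bK)$, and let $\cB$ be the reduced building of $\bG$. Let $\kappa:\bG\to\Omega$ be the Kottwitz homomorphism, where $\Omega$ is the group of inertia coinvariants of $\pi_1(G)$. We fix once and for all an element $\omega\in\Omega^\sigma$, called the \emph{degree}. The setting of \cite{AC} corresponds to $\omega=0$.

Fix a maximal $\bK$-split torus $S$ defined over $K$. Let $\Ap\subset\cB$ be its apartment, $N$ its normalizer in $\bG$, and $X_*$ its lattice of cocharacters. The Iwahori--Weyl group $W$ is a quotient of $N$, and the kernel of $\kappa:W\to\Omega$ is the affine Weyl group. The map $\lambda\mapsto\varpi^\lambda=\lambda(\varpi)$ embeds $X_*$ in $W$ with finite index.

\subsection{The Kottwitz set}\label{subsection: kottwitz}

We view $B(G)$ as the set of $\bG$-conjugacy classes $[\tau]$ in the coset $\bG\sigma$ of $\bG\rtimes\langle\sigma\rangle$. We recall some facts from \cite{Ko}. Each $\tau\in\bG\sigma$ has a Newton cocharacter $\nu_\tau$, and $\nu_{g\tau g^{-1}}=g\nu_\tau g^{-1}$. The centralizer of $\nu_\tau$ is a Levi subgroup of $G_{\bK}$. It has a $K$-form $G_\tau$ whose Frobenius is conjugation by $\tau$, and $G_\tau(K)$ is the centralizer of $\tau$ in $\bG$. In particular $G_\sigma=G$. For $\tau$ in a fixed class $b$, the groups $G_\tau(K)$ are identified with each other up to inner automorphisms, and we also write $G_b$.

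Every class meets $N\sigma$, because $G_\tau$ has a maximal $\bK$-split torus defined over $K$, and this torus is conjugate to $S$. For $\tau\in N\sigma$ we have $\nu_\tau\in X_*^\tau\otimes\QQ$, and
\begin{equation}\label{equation: newton}
\tau^n=\varpi^{n\nu_\tau}\sigma^n\quad\text{in }W\rtimes\langle\sigma\rangle
\end{equation}
for all sufficiently divisible $n$. For such $n$, the element $\sigma^n$ acts trivially on $\Ap$.

\subsection{Character sheaves}

A \emph{reductive pair} $(H,D)$ consists of a connected reductive group $H$ over $k$ and a component $D$ of an affine algebraic group with identity component $H$. Let $\cS(D)$ be the category of finite direct sums of character sheaves on $D$ \cite[\S28]{CDG}. Its objects have a unique equivariant structure for conjugation by $H$, which we call \emph{canonical}. All morphisms respect it.

A \emph{Levi pair} of $(H,D)$ is a pair $(L,D')$ for which there is a parabolic subgroup $Q=LU$ of $H$ with $D'=N_D(L)\cap N_D(Q)\neq\emptyset$. Put $d=\dim U$. The functor $\res_Q$ is restriction to $D'U$, followed by direct image with compact supports to $D'$ and the Tate twist $(d)$. Let $D'_\reg$ be the open set of $g\in D'$ such that $1-\Ad g$ is invertible on $\Lie H/\Lie L$. Equivalently, the connected centralizer of the semisimple part of $g$ lies in $L$. We use the following results of Lusztig, which hold in all characteristics.

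\begin{enumerate}
\item[(L1)] \cite[28.15, \S30, \S31]{CDG} The functors $\res_Q$ and $\ind_Q$ take $\cS(D)$ and $\cS(D')$ into each other, and $\Hom(\res_QA,A')=\Hom(A,\ind_QA')$. Every character sheaf is a summand of $\ind_QC$ for some $Q$ and some cuspidal character sheaf $C$. The support of a character sheaf on $D$ is stable under translation by any central torus of $H$ which commutes with $D$.
\item[(L2)] \cite[3.11--3.13, 5.7, 30.2]{CDG} A cuspidal character sheaf $C$ on $D'$ is the intermediate extension of an irreducible local system $\cE$ on an isolated stratum $\Sigma\subset D'$. Put $\Sigma^*=\Sigma\cap D'_\reg$, and let $Y$ be the union of the $H$-conjugates of $\Sigma^*$. Then $Y$ is locally closed of dimension $2d+\dim\Sigma$, and its closure determines $(L,\Sigma)$ up to conjugacy. The map $H\times^L\Sigma^*\to Y$ is a Galois covering with group $N_H(L,\Sigma)/L$. The sheaf $\ind_QC$ is the intermediate extension of the direct image of $\cE$ along this covering.
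\end{enumerate}

The next two lemmas are standard in substance. We need them in a precise form.

\begin{lemma}\label{lemma: restriction}
Restriction to $D'_\reg$ is fully faithful on $\cS(D')$. For $A\in\cS(D)$ there is a canonical isomorphism
\[
(\res_QA)|_{D'_\reg}\cong A|_{D'_\reg}[-2d].
\]
Hence $A_{D'}:=\res_QA$ is canonically independent of $Q$. These identifications are compatible with transitivity of restriction, and with isomorphisms of pairs, including semilinear ones.
\end{lemma}

\begin{proof}
By averaging, choose a central cocharacter $\mu$ of $L$ which defines $Q$ and commutes with $D'$. It has no zero weight on $\Lie H/\Lie L$. So for each $g\in D'$ we have $\mu(z)g\in D'_\reg$ for all but finitely many $z$. By (L1), the support of every character sheaf on $D'$ meets $D'_\reg$. This gives the first claim.

The weights of $\mu$ filter $U$ with quotients that are vector groups, on which $D'$ acts linearly. Induction on this filtration shows that $(u,g)\mapsto ugu^{-1}$ is an isomorphism $U\times D'_\reg\to D'_\reg U$. By equivariance, the restriction of $A$ to $D'_\reg U$ is the pull-back of $A|_{D'_\reg}$. The isomorphism between them is unique if we require it to be the identity along $D'_\reg$, since $U$ is an affine space. The trace map $R\Gamma_c(U,\EE)(d)\cong\EE[-2d]$ now gives the second claim. This construction is invariant under isomorphisms. Compatibility with transitivity can be checked on the regular set, where it is the transitivity of trace maps.
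\end{proof}

Let $\tau$ be a Frobenius map of $(H,D)$. A complex $A$ with a morphism $\alpha:\tau^*A\to A$ has a characteristic function $\chi_{A,\alpha}$ on $D^\tau$, the alternating trace of $\alpha$ on stalks.

\begin{lemma}\label{lemma: basis}
The characteristic functions of the $\tau$-stable character sheaves on $D$, with one isomorphism $\alpha$ chosen for each, form a basis of the $H^\tau$-invariant functions on $D^\tau$.
\end{lemma}

\begin{proof}
For $D=H$ this is \cite[25.2]{CS}, which holds for all $p$ by \cite[3.10]{Lu12}. In general the statement holds with admissible complexes in place of character sheaves \cite[21.21]{CDG}, and character sheaves are admissible \cite[30.6]{CDG}. So it suffices to show that $\chi_{A,\alpha}$ lies in the span of our functions for each equivariant perverse sheaf $A$ on $D$. By the connected case, the unit for convolution on $H^\tau$ is a combination of characteristic functions of character sheaves $A'$ on $H$. It is therefore enough to see that the perverse constituents of each convolution $A'*A$ are character sheaves.

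We use the description of character sheaves by averaging, as in \cite{MV}. Let $B\subset H$ be a Borel subgroup. Let $\Av$ be the direct image from $B$-equivariant to $H$-equivariant complexes, for conjugation on $H$ or on $D$. Call a $B$-equivariant complex \emph{monodromic} if it is also equivariant for left translation by a connected cover of $B$ of degree prime to $p$. Its cohomology sheaves on each Bruhat cell are then sums of Kummer local systems. So if $F$ is monodromic, the constituents of $\Av F$ are character sheaves, by \cite[28.13(i)]{CDG}. By the decomposition theorem, $A'$ is a summand of $\Av F$ for some monodromic $F$ on $H$. Since $A$ is equivariant, $(\Av F)*A\cong\Av(F*A)$, and $F*A$ is monodromic.
\end{proof}

\subsection{Facets and flats}

For a facet $i$ of $\cB$, let $P_i$ and $P_i^\omega$ be the sets of elements of its stabilizer with Kottwitz invariant $0$ and $\omega$ respectively. Then $P_i$ is the parahoric subgroup \cite{HR}. Let $P_i^+$ be its pro-unipotent radical. We call $i$ an \emph{$\omega$-facet} if $P_i^\omega\ne\emptyset$, and then put
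\[
H_i=P_i/P_i^+,\qquad D_i=P_i^\omega/P_i^+.
\]
An element of $D_i$ acts on $H_i$ with some finite order $n$, since a power of it is inner and $H_i(k)$ is a torsion group. So $D_i$ is a component of $H_i\rtimes\ZZ/n$, and $(H_i,D_i)$ is a reductive pair. When a Frobenius map is given we choose this element to be rational.

Write $i\le j$ if $i$ lies in the closure of $j$. If both are $\omega$-facets, then $P_j/P_i^+$ is a parabolic subgroup of $H_i$, and its normalizer in $D_i$ is $P_j^\omega/P_i^+$. This gives a functor $\res_{i\le j}:\cS(D_i)\to\cS(D_j)$. We shall use two standard facts repeatedly.
\begin{enumerate}
\item[(B1)] If $g\in\bG$ and both $i$ and $gi$ lie in $\Ap$, then $g\in NP_i$.
\item[(B2)] (Lang's theorem.) If $\tau\in\bG\sigma$ stabilizes $i$, then $P_i\tau$ is a single $P_i$-conjugacy class.
\end{enumerate}

A \emph{flat} is a non-empty subset $E\subset\Ap$ which is the fixed point set of a non-empty set of elements of $W$ of degree $\omega$. For an $\omega$-facet $i\subset\Ap$, let $E_i$ be the flat fixed by $N\cap P_i^\omega$. It contains the barycentre of $i$. A facet $i$ meets a flat $E$ if and only if it is an $\omega$-facet and $E_i\subset E$. If $i$ contains a generic point of $E$, then $E_i=E$, since the stabilizer of $i$ in the affine Weyl group is generated by reflections in walls containing $E$. In particular there are finitely many $N$-orbits of flats.

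Let $P_E$ and $P_E^\omega$ be the sets of elements of $\bG$ of degree $0$ and $\omega$ which fix $E$ pointwise. Put
\[
N_E=N\cap P_E,\qquad \Lambda_E=\{\lambda\in X_*\mid\varpi^\lambda E=E\},
\]
and let $M_E$ be the Levi subgroup of $G_{\bK}$ centralizing $\Lambda_E$. The fixer of $E$ is generated by its intersection with $N$ and by the groups of the affine roots that are non-negative on $E$ \cite[I, \S7]{BT}. This yields the following description.
\begin{enumerate}
\item[(B3)] The sets $P_E$ and $P_E^\omega$ lie in $M_E(\bK)$, and $P_E$ is a parahoric subgroup of that group. Dividing by its pro-unipotent radical gives a reductive pair $(H_E,D_E)$. If $i$ meets $E$, this pair embeds in $(H_i,D_i)$, with equality for $E=E_i$. In this way the flats meeting $i$ correspond bijectively to the Levi pairs of $(H_i,D_i)$ which contain the maximal torus defined by $S$.
\end{enumerate}
The elements $\varpi^\lambda$ with $\lambda\in\Lambda_E$ act trivially on $D_E$. Together with $N_E$ they generate a subgroup of finite index in the stabilizer of $E$ in $N$.

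\subsection{Coefficient systems}

\begin{definition}
A \emph{coefficient system} $A$ of degree $\omega$ consists of:
\begin{enumerate}
\item[(a)] objects $A_i\in\cS(D_i)$, for the $\omega$-facets $i$ of $\cB$;
\item[(b)] isomorphisms $\res_{i\le j}A_i\to A_j$ for $i\le j$, transitive for $i\le j\le j'$;
\item[(c)] isomorphisms $\mu(g):g^*A_{gi}\to A_i$ for $g\in\bG$, which are compatible with (b) and with products in $\bG$, and which are the canonical ones when $g\in P_i$.
\end{enumerate}
Morphisms are required to respect (b) and (c). We denote this category by $\cC$.
\end{definition}

For $\omega=0$ these are the weakly-equivariant objects of \cite[Definition 2.6]{AC} whose components are sums of character sheaves, each with a chosen $\mu$.

\section{Admissible coefficient systems}\label{section: admissible}

\subsection{Cuspidal data}

A \emph{cuspidal datum} is a pair $c=(E,C)$, where $E$ is a flat and $C$ is a cuspidal character sheaf on $D_E$. These are the objects of a groupoid $\cG$. A morphism $(E,C)\to(E',C')$ is a pair $(n,\phi)$ with $n\in N$, $nE=E'$, and $\phi:C\to n^*C'$ an isomorphism. Such pairs are taken modulo composition with those where $n\in N_E$ and $\phi$ is canonical.

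Thus $\Aut(c)$ is a central extension of a group $\Gamma_c$ by the scalars $\EE^\times$. The pairs $(\varpi^\lambda,\mathrm{id})$ form a normal subgroup $\Lambda_E\subset\Aut(c)$, whose image in $\Gamma_c$ has finite index.

By a \emph{representation} of $\cG$ we mean a contravariant functor to finite-dimensional vector spaces, on which each scalar acts by itself, and which vanishes outside finitely many isomorphism classes. These form a category $\Rep\cG$. We use the same conventions for subgroupoids.

For an $\omega$-facet $i\subset\Ap$, let $\cG_i$ be the subgroupoid whose objects have $E\cap i\ne\emptyset$ and whose morphisms have $n\in P_i$. Let $A\in\cS(D_i)$. By Lemma~\ref{lemma: restriction} and (B3), the spaces
\[
V_A(E,C)=\Hom(C,A_{D_E})
\]
form a representation of $\cG_i$. The pair $(n,\phi)$ acts by $v\mapsto\mu(n)\circ n^*v\circ\phi$, where $\mu$ is the canonical structure on $A$.

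\begin{proposition}\label{proposition: local}
The functor $A\mapsto V_A$ is an equivalence $\cS(D_i)\to\Rep\cG_i$. It carries $\res_{i\le j}$ to restriction from $\cG_i$ to $\cG_j$, compatibly with transitivity and with the action of $N\rtimes\langle\sigma\rangle$.
\end{proposition}

\begin{proof}
The compatibilities follow from Lemma~\ref{lemma: restriction}. Fix $c=(E,C)$ in $\cG_i$, and use the notation of (L2) with $H=H_i$ and $L=H_E$. Let $\cS_c$ consist of the finite sums of summands of $\ind_QC$. By (L1), every character sheaf $A$ lies in some $\cS_c$, and it lies in $\cS_c$ exactly when $V_A(c)\ne0$.

By (L2) and descent, $A\mapsto A|_{\Sigma^*}[-\dim Y]$ is an equivalence from $\cS_c$ to the category of $N_H(L,\Sigma)$-equivariant local systems $\cE'$ on $\Sigma^*$ which are direct sums of conjugates of $\cE|_{\Sigma^*}$. Indeed, $\ind_QC$ corresponds to the system induced from $\cE$, and every such $\cE'$ is a summand of a multiple of that system. It follows that a character sheaf in $\cS_c$ determines $c$ up to isomorphism in $\cG_i$. By Clifford theory, $\cE'\mapsto\Hom(\cE|_{\Sigma^*},\cE')$ is an equivalence onto the representations of $\Aut_{\cG_i}(c)$.

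It remains to identify this last space with $V_A(c)$. By Lemma~\ref{lemma: restriction}, $\cE'$ is the restriction to $\Sigma^*$ of $\mathcal{H}^{-\dim\Sigma}A_{D_E}$. A simple summand of $A_{D_E}$ contributes zero to this local system unless its support is the closure of $\Sigma$. In that case it is the intermediate extension of its contribution. So the restriction map $\Hom(C,A_{D_E})\to\Hom(\cE|_{\Sigma^*},\cE')$ is bijective.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{theorem: classification}
There is an equivalence $A\mapsto V_A$ from $\cC$ to $\Rep\cG$, compatible with $\sigma^*$, such that the restriction of $V_A$ to $\cG_i$ is $V_{A_i}$ for every $\omega$-facet $i\subset\Ap$.
\end{theorem}

\begin{proof}
We first show that a coefficient system is equivalent to its restriction to the facets in $\Ap$ and the elements of $N$. Suppose such restricted data are given. For an $\omega$-facet $j$ of $\cB$, choose $g$ with $gj\subset\Ap$ and put $A_j=g^*A_{gj}$. By (B1), any other choice has the form $nhg$ with $n\in N$ and $h\in P_{gj}$. The two objects are identified by $\mu(n)$ and the canonical isomorphism for $h$. This does not depend on the factorization $nh$, because $\mu$ is canonical on $N\cap P_{gj}$. The identifications are transitive because morphisms respect canonical structures. They are compatible with $\res_{i\le j}$ because $P_{gj}\subset P_{gi}$. So objects extend to $\cB$, and morphisms extend uniquely in the same way.

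By Proposition~\ref{proposition: local}, the restricted data amount to representations $V_i$ of the groupoids $\cG_i$, transitive isomorphisms $V_i|_{\cG_j}\cong V_j$, and a compatible action of $N$ which extends that of $N\cap P_i$ on $V_i$. Fix $c=(E,C)$. The non-empty sets $i\cap E$ decompose $E$ into convex cells, and the spaces $V_i(c)$ form a local system on this cell complex. Since $E$ is contractible, the space $V(c)$ of global sections maps isomorphically to every $V_i(c)$. The action of $N$ makes $V$ a functor on $\cG$. It is supported on finitely many isomorphism classes, since there are finitely many orbits of facets.

Conversely, a representation of $\cG$ restricts to such a collection $(V_i)$. Each $V_i$ is supported on finitely many classes. Indeed, only finitely many flats meet $i$, and the stabilizer of a flat $E$ has finite orbits on the character sheaves of $D_E$. The two constructions are inverse to each other.
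\end{proof}

\subsection{Parabolic restriction and induction}\label{subsection: levi}

Let $M\supset S$ be a Levi subgroup of $G_{\bK}$, with groups $W_M$ and $\Omega_M$. Consider the elements of $W_M$ which have degree $\omega$ in $W$ and a fixed point in $\Ap$. We claim that they all have the same image $\omega_M\in\Omega_M$. A suitable power $w^n$ of such an element is $\varpi^\lambda$ with $\lambda$ central in $G$, and $\lambda$ is determined by $n\omega$. So two images differ by a torsion element of $\ker(\Omega_M\to\Omega)$. But this kernel is torsion-free, since it is the group of coinvariants of the permutation module $\ker(\pi_1(M)\to\pi_1(G))$.

We always use the degree $\omega_M$ for $M$. If there are no such elements, we set all categories and spaces attached to $M$ equal to zero. By its uniqueness, $\omega_M$ is fixed by every $\tau\in N\sigma$ which normalizes $M$.

The apartment $\Ap$ is the product of the reduced apartment of $M$ and a vector space. On the second factor $W_M$ acts by translations, through $\Omega_M$, and $\omega_M$ acts trivially. Together with (B3), this shows that the flats of $M$, pulled back to $\Ap$, are exactly the flats $E$ with $M_E\subset M$. They have the same $D_E$ and $\Lambda_E$ for $M$ as for $G$. So the groupoid $\cG^M$ of $M$ is the subgroupoid of $\cG$ whose objects have $M_E\subset M$ and whose morphisms have $n\in M(\bK)$.

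Using Theorem~\ref{theorem: classification}, define $\res_M$ and $\ind_M$ as restriction and induction of representations between $\cG$ and $\cG^M$. Induction preserves finite dimension, because both automorphism groups of $(E,C)$ contain $\Lambda_E$. The component of $\res_MA$ at a facet with flat $E$ is $A_j$, for any $j$ with $E_j=E$. So $\res_M$ is the parabolic restriction of \cite[\S2.1]{AC}, and $\ind_M$ is its adjoint.

Following \cite{AC}, call a simple coefficient system \emph{cuspidal} if its restrictions to all proper Levi subgroups vanish. Call it \emph{irreducible admissible} if it is a summand of $\ind_MA'$ for some $M$ and some cuspidal $A'$.

\begin{corollary}\label{corollary: admissible}
Every simple object of $\cC$ is irreducible admissible.
\end{corollary}

\begin{proof}
A simple object is an irreducible representation $V$ of some $\Aut(E,C)$. Take $M=M_E$. The automorphisms in $\cG^M$ form a normal subgroup of finite index. By Clifford theory, $V$ is a summand of the representation induced from an irreducible representation of this subgroup. The latter is cuspidal, because $M_E$ lies in no proper Levi subgroup of $M$.
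\end{proof}

\section{Frobenius}\label{section: frobenius}

\subsection{Frobenius-stable coefficient systems}

An isomorphism $\alpha:\sigma^*A\to A$ in $\cC$ is the same thing as an extension of $\mu$ to $\bG\rtimes\langle\sigma\rangle$. If one exists, $A$ is \emph{Frobenius-stable}. Put
\[
\cK=\bigoplus_A\Hom(\sigma^*A,A),
\]
where $A$ runs over the isomorphism classes of irreducible admissible coefficient systems. Each Frobenius-stable $A$ contributes a line. So an element of $\cK$ is a finite formal sum $\sum a_A[A,\alpha]$, with the rule $[A,z\alpha]=z[A,\alpha]$.

Enlarge $\cG$ by allowing $n$ to lie in $N\rtimes\langle\sigma\rangle$. A \emph{loop} at $c=(E,C)$ is an automorphism $\xi=(\tau,\phi)$ of $c$ in the enlarged groupoid, with $\tau\in N\sigma$. Since $\tau E=E$, Equation~\eqref{equation: newton} gives $\nu_\tau\in\Lambda_E^\tau\otimes\QQ$. The element $\tau$ is defined modulo $N_E$. By Lang's theorem for $P_E\subset M_E(\bK)$, both $[\xi]:=[\tau]\in B(G)$ and $\nu_\xi:=\nu_\tau$ are well defined. We have
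\begin{equation}\label{equation: translate}
\lambda\xi\lambda^{-1}=(\lambda-\tau\lambda)\xi\quad(\lambda\in\Lambda_E),\qquad
\nu_{\lambda\xi}=\nu_\xi+\lambda\quad(\lambda\in\Lambda_E^\tau).
\end{equation}
Only finitely many isomorphism classes of cuspidal data have loops. Indeed, for each $E$ there are finitely many $\tau$ modulo $N_E\Lambda_E$, and each fixes finitely many character sheaves by Lemma~\ref{lemma: basis}.

\begin{definition}
A \emph{class function} is a function $t$ on loops which is invariant under conjugation by morphisms of $\cG$ and satisfies $t(\tau,z\phi)=z\,t(\tau,\phi)$. Class functions form a space
\[
\cT=\prod_{b\in B(G)}\cT_b,
\]
where $\cT_b$ consists of the class functions on the loops with $[\xi]=b$. A function on a lattice is \emph{exponential} if it is a finite linear combination of homomorphisms to $\EE^\times$. A class function $t$ is \emph{exponential} if $\lambda\mapsto t(\lambda\xi)$ is exponential on $\Lambda_E$ for every loop $\xi$.
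\end{definition}

An isomorphism $\alpha:\sigma^*A\to A$ extends $V_A$ to the enlarged groupoid. It therefore defines a class function $t_{A,\alpha}(\xi)=\trace(\xi,V_A(c))$.

\begin{proposition}\label{proposition: traces}
The map $[A,\alpha]\mapsto t_{A,\alpha}$ is an isomorphism from $\cK$ onto the space of exponential class functions.
\end{proposition}

\begin{proof}
We may treat one isomorphism class of cuspidal data at a time. Fix $c=(E,C)$ with a loop $\xi_0$. Let $R$ be the twisted group algebra of $\Gamma_c$ defined by $\Aut(c)$, and let $\theta$ be conjugation by $\xi_0$ on $R$. Through $r\mapsto r\xi_0$, class functions become the linear forms $t$ on $R$ such that $t(rr')=t(r'\theta(r))$.

Let $\Xi$ be a finite set of characters of $\Lambda_E$ which is stable under $\Gamma_c$ and $\theta$. Every finite set of characters lies in such a set, since $N\rtimes\langle\sigma\rangle$ acts on $X_*$ through a finite group. Let $I\subset\EE[\Lambda_E]$ be the ideal of $\Xi$, and put $R_\Xi=R/IR$. This is a crossed product of $\EE^\Xi$ with the finite group $\Gamma_c/\Lambda_E$, so it is semisimple by Maschke's theorem. A class function is exponential exactly when it factors through some $R_\Xi$. By Clifford's theorem, every finite-dimensional simple $R$-module also factors through some $R_\Xi$.

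A form $t$ on $R_\Xi$ as above vanishes on every simple factor moved by $\theta$, as we see by taking $r$ to be the unit of that factor. On a factor preserved by $\theta$, the automorphism $\theta$ is inner. There the forms in question make up a line, spanned by the trace of $r\xi_0$ on the simple module. By Theorem~\ref{theorem: classification} and Corollary~\ref{corollary: admissible}, these lines are the summands of $\cK$.
\end{proof}

\subsection{Characteristic functions}

Let $\cF(G)$ be the space of collections $f=(f_i)$ of functions $f_i$ on $D_i^\sigma$, indexed by the $\sigma$-stable $\omega$-facets of $\cB$, with the following two properties. The collection is invariant under conjugation by $G(K)$. For $i\le j$ and $U=P_j^+/P_i^+$, we have
\begin{equation}\label{equation: average}
f_j(g)=\frac1{|U^\sigma|}\sum_{u\in U^\sigma}f_i(gu)\qquad\text{for }g\in(P_j^\omega)^\sigma.
\end{equation}
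The space $\cF(G)$ is finite-dimensional. By the Grothendieck trace formula, the characteristic functions of the components of $(A,\alpha)$ form an element of $\cF(G)$.

More generally, let $\tau\in N\sigma$ and let $M$ be the centralizer of $\nu_\tau$. The action of $\tau$ on $V_A$ makes $\res_MA$ a Frobenius-stable coefficient system for the $K$-group $G_\tau$. Taking its characteristic functions, we obtain a linear map
\[
\chi_\tau:\cK\to\cF(G_\tau).
\]

\begin{theorem}\label{theorem: comparison}
For every $\tau\in N\sigma$ there is an isomorphism $\cF(G_\tau)\cong\cT_{[\tau]}$ which carries $\chi_\tau[A,\alpha]$ to the restriction of $t_{A,\alpha}$. These isomorphisms are compatible with the maps $\cF(G_\tau)\to\cF(G_{\tau'})$ given by any $g\in\bG$ with $g\tau g^{-1}=\tau'\in N\sigma$.
\end{theorem}

\begin{proof}
\emph{Step 1: one facet.} A \emph{marked facet} is a pair $(i,\eta)$, where $i$ is an $\omega$-facet and $\eta=P_i\tau$ for some $\tau\in\bG\sigma$ stabilizing $i$. Write $(i,\eta)\le(j,\eta')$ if $i\le j$ and $\eta'\subset\eta$. Put
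\[
R(i,\eta)=\bigoplus_F\Hom(\tau^*F,F),
\]
where $F$ runs over the character sheaves on $D_i$. By canonical equivariance this space does not depend on $\tau\in\eta$, and conjugation by $P_i$ acts trivially on it. Any $F'\in\cS(D_i)$ with a morphism $\tau^*F'\to F'$ has a class in $R(i,\eta)$, obtained by taking traces on the multiplicity spaces of its $\tau$-stable summands. So parabolic restriction gives maps $R(i,\eta)\to R(j,\eta')$. There are two descriptions of these spaces and maps.
\begin{enumerate}
\item[(i)] For each $\tau\in\eta$, Lemma~\ref{lemma: basis} identifies $R(i,\eta)$ with the invariant functions on $D_i^\tau$. If $\tau\in\eta'$, restriction becomes the average \eqref{equation: average}.
\item[(ii)] If $i\subset\Ap$, then $\eta$ meets $N\sigma$ by (B1). Proposition~\ref{proposition: local}, and the last paragraph of the proof of Proposition~\ref{proposition: traces}, identify $R(i,\eta)$ with the class functions for $\cG_i$ on the loops with $\tau\in\eta$. Restriction becomes restriction of functions.
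\end{enumerate}

\emph{Step 2: the class of $\sigma$.} By (B2), each marking lies in a single class of $B(G)$. Let $\cR$ be the space of collections $r_{i,\eta}\in R(i,\eta)$, indexed by the marked facets with $\eta\subset[\sigma]$, which are $\bG$-invariant and compatible with restriction. We identify $\cR$ with both sides.

Every such marked facet, and every comparable pair of them, is conjugate to one whose markings contain $\sigma$. Suppose $g$ carries $(i,P_i\sigma)$ to $(i',P_{i'}\sigma)$. Then $g^{-1}\sigma g\in P_i\sigma$, so $g\in G(K)P_i$ by (B2). Hence an element of $\cR$ is the same as a compatible $G(K)$-invariant collection on the pairs $(i,P_i\sigma)$. By (i), $\cR\cong\cF(G)$.

In the same way, by (B1), an element of $\cR$ is the same as a compatible $N$-invariant collection on the marked facets in $\Ap$. By (ii), each element of $\cT_{[\sigma]}$ gives such a collection. Conversely, let a collection be given, and let $\xi=(\tau,\phi)$ be a loop at $(E,C)$ of class $[\sigma]$. Since $\nu_\tau=0$, the element $\tau$ acts on $E$ with finite order. So $E^\tau$ is a non-empty affine space. For $x\in E^\tau$, lying in the facet $i$, the number $r_{i,P_i\tau}(\xi)$ is defined by (ii). By compatibility it is a locally constant function of $x$, and hence constant. Call it $t(\xi)$. Then $t\in\cT_{[\sigma]}$, and we have constructed the inverse map. Thus $\cR\cong\cT_{[\sigma]}$.

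The classes of the components of $(A,\alpha)$ form an element of $\cR$. Its two images are $\chi_\sigma[A,\alpha]$ and the restriction of $t_{A,\alpha}$.

\emph{Step 3: an arbitrary class.} Put $\nu=\nu_\tau$, and let $M$ be its centralizer. Let $\xi'=(\tau',\phi')$ be a loop at $(E,C)$ with $\tau'=g\tau g^{-1}$. The elements $\nu_{\tau'}$ and $\nu$ of $X_*\otimes\QQ$ are conjugate under $\bG$, hence under $N$. After conjugating $\xi'$ in $\cG$ we may assume that they are equal. Then $g\in M(\bK)$, and $M_E\subset M$ because $\nu\in\Lambda_E\otimes\QQ$. So $\xi'$ is a loop of $\cG^M$, and $\tau'$ is $M(\bK)$-conjugate to $\tau$.

Conversely, every loop of this kind has Newton cocharacter $\nu$. A morphism of $\cG$ which conjugates one of them into another must fix $\nu$, so it belongs to $\cG^M$. Therefore restriction identifies $\cT_{[\tau]}$ with the space of class functions considered in Step~2, for the group $G_\tau$ with Frobenius $\tau$. That step gives the required isomorphism.

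Finally, an element $g$ as in the last assertion is the product of an element of $N$ and an element centralizing the Newton cocharacter. For the first factor, compatibility holds by transport of structure. For the second, it is the invariance built into the space $\cR$ for $G_\tau$.
\end{proof}

\section{Depth-zero representations}\label{section: representations}

Let $X=\cB^\sigma$ be the reduced building of $G(K)$. For $y\in X$, let $G_y$ be its stabilizer in $G(K)$, and let $G_y^\omega$ be the set of elements of $G_y$ of degree $\omega$. Write $G_{y,r+}$ for the Moy--Prasad groups, and $G_y^+=G_{y,0+}$. The union
\[
G(K)^\omega=\bigcup_yG_y^\omega
\]
is the set of elements of degree $\omega$ which are compact modulo the centre. It is open and closed in $G(K)$.

Let $R^0(G)$ be the $\EE$-vector space with basis the irreducible smooth representations of $G(K)$ of depth zero. For such a representation $(\pi,V)$, the traces of the elements of $D_i^\sigma$ on the $(P_i^+)^\sigma$-fixed vectors of $V$ satisfy \eqref{equation: average}. This defines a linear map
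\[
R^0(G)\to\cF(G),\qquad\pi\mapsto f(\pi).
\]

\subsection{Distributions associated to characteristic functions}

Let $f\in\cF(G)$. For $y\in X$ in the facet $i$, let $f_y$ be the function on $G(K)$ which equals $f_i$ on $G_y^\omega$ and vanishes elsewhere. For $h\in C_c^\infty(G(K))$ put
\[
\varphi_h(y)=\int_{G(K)}f_y(g)h(g)\,dg.
\]
This is constant on the open cells of the barycentric subdivision of $X$. For a compact polyhedron $Z\subset X$, write $\int_Z\varphi_h\de$ for the integral with respect to the Euler characteristic. It is the sum of $(-1)^{\dim s}\varphi_h(s)$ over the open simplices $s$ of any sufficiently fine triangulation. We shall use Fubini's theorem for this integral along piecewise linear maps.

For $x,y\in X$, choose an apartment containing both points and a Weyl chamber whose closure contains $y-x$. For each simple relative root $\beta$, put $\delta_\beta(x,y)=\beta(y-x)\geq0$. These numbers are independent of the choices and are $G(K)$-invariant. Set
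\[
Z(x,r)=\{y\in X\mid\delta_\beta(x,y)\le r\text{ for all simple }\beta\}.
\]
This is a compact polyhedron. So is the fixed point set $X^J$ of any compact open subgroup $J$. The next lemma adapts cancellation arguments of \cite{MS} and \cite{BKV}.

\begin{lemma}\label{lemma: euler}
Let $r\ge0$. Suppose $h$ is supported in $G_x$ and right invariant under $G_{x,r+}$. If $J$ fixes $Z(x,r)$ pointwise, then
\[
\int_{X^J}\varphi_h\de=\int_{Z(x,r)}\varphi_h\de .
\]
\end{lemma}

\begin{proof}
Fix a simple root $\beta$, with fundamental coweight $v_\beta$. For $y\in X$ and $0\le s\le\delta_\beta(x,y)$, put $y_s=y-sv_\beta$, using an apartment and a chamber as above. The value of any root at $y_s$ lies between its values at $x$ and $y$. So $y_s$ lies in every apartment containing $x$ and $y$, and it is independent of the choices. In particular these moves commute with $G_x$, and $X^J$ is stable under them.

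We claim that if $\delta_\beta(x,y)>r$, then $\varphi_h(y_s)=\varphi_h(y)$ for all small $s>0$. For such $s$ we have $G_{y_s}\subset G_y$. Since the moves are equivariant, $G_x\cap G_y=G_x\cap G_{y_s}$. Both integrals are taken over the elements of degree $\omega$ in this group, and we may assume that there are some. The group $G_{y_s}^+$ is generated by $G_y^+$ and the groups of the affine roots $a$ with $a(y)=0<a(y_s)$. The gradient of such an $a$ is $-\gamma$, where $\gamma$ is a positive root involving $\beta$. Hence $a(x)=\gamma(y-x)>r$. It follows that $J'=G_{x,r+}\cap G_{y_s}^+$ maps onto $G_{y_s}^+/G_y^+$. By \eqref{equation: average}, $f_{y_s}(g)$ is the mean of $f_y$ over $gJ'$. Since $h$ is right $J'$-invariant, the claim follows.

Now let $Z$ be a compact polyhedron stable under the moves for all simple roots, and let $Z'$ be the part of it where $\delta_\beta(x,y)\le r$. Then $Z'$ is again stable. Moving each point outside $Z'$ by $s=\delta_\beta(x,y)-r$ gives a piecewise linear retraction $Z\to Z'$. The fibre over $z$ is a finite tree rooted at $z$. Subdivide it so that $\varphi_h$ is constant on open edges. Each vertex other than $z$ is the outer end of exactly one edge, and by the claim their contributions cancel. So the integral over the fibre is $\varphi_h(z)$, and the integrals over $Z$ and $Z'$ agree. Start from $X^J$ and apply this to each simple root in turn.
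\end{proof}

The restriction of any $h$ to $G(K)^\omega$ is a finite sum of functions as in the lemma. We may therefore define a distribution on $G(K)$, supported on $G(K)^\omega$, by
\[
\Theta_f(h)=\int_{X^J}\varphi_h\de\qquad\text{for all sufficiently small }J.
\]

\begin{theorem}\label{theorem: distributions}
\begin{enumerate}
\item[(a)] The distribution $\Theta_f$ is invariant, and it determines $f$.
\item[(b)] For $\pi\in R^0(G)$, the character of $\pi$ equals $\Theta_{f(\pi)}$ on $G(K)^\omega$.
\item[(c)] The map $R^0(G)\to\cF(G)$ is surjective.
\end{enumerate}
Thus $\cF(G)$ is the space of restrictions to $G(K)^\omega$ of virtual depth-zero characters.
\end{theorem}

\begin{proof}
(a) Invariance holds because conjugation permutes the sets $X^J$. If $h$ is a function on $G_x^\omega/G_x^+$, then Lemma~\ref{lemma: euler} with $r=0$ gives
\begin{equation}\label{equation: test}
\Theta_f(h)=\int f_x(g)h(g)\,dg.
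\end{equation}
Taking $x$ to be the barycentre of $i$, we recover $f_i$.

(b) This is the character formula of Meyer and Solleveld. Let $(\pi,V)$ be irreducible of depth zero, and let $h$ be supported in $G_x^\omega$. Take $J$ small and normal in $G_x$. Then $Z=X^J$ is a finite convex $G_x$-stable subcomplex. By \cite[Theorem 2.4]{MS}, the cellular chain complex of $Z$ with coefficients in the spaces $V^{G_y^+}$ is a resolution of $V(Z)=\sum_{y\in Z}V^{G_y^+}$. For $J$ small enough, $V(Z)$ contains the finite-dimensional space $\pi(h)V$. So $\trace\pi(h)$ is the alternating trace of $h$ on this complex. If $g$ stabilizes a facet $s$ of $X$, it acts on the orientation by $(-1)^{\dim s-\dim s^g}$. Hence the alternating trace is $\int_Z\varphi_h\de$.

(c) By \eqref{equation: test}, every linear form on $\cF(G)$ can be written $f\mapsto\Theta_f(h)$, where $h$ is a finite sum of functions on sets $G_x^\omega/G_x^+$. Suppose the form vanishes on the image of $R^0(G)$. By (b), $h$ has trace zero in every irreducible representation of depth zero. It acts by zero in those of positive depth. The spectral density theorem of Kazhdan, valid in every characteristic (see \cite[Theorem 2.8]{CH}), now shows that $h$ is a sum of commutators in the Hecke algebra. By (a), $\Theta_f(h)=0$ for all $f$.
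\end{proof}

\begin{remark}
If $g$ is regular elliptic of degree $\omega$, then $X^g$ is compact and does not change when $g$ moves slightly. So near $g$ the distribution $\Theta_f$ is the constant $\sum_i(-1)^{\dim(i\cap X^g)}f_i(g)$, summed over the facets meeting $X^g$. This is the formula used in \cite{SS} and \cite[\S5.3]{AC}.
\end{remark}

\subsection{Jacquet modules}

For $\pi\in R^0(G_b)$, let $t(\pi)\in\cT_b$ be the image of $f(\pi)$ under Theorem~\ref{theorem: comparison}. It does not depend on the choice of a representative of $b$ in $N\sigma$. We write $\Jac_L$ for the unnormalized Jacquet functor along any $K$-parabolic subgroup with Levi component $L$. It preserves depth zero \cite[Theorem 5.2]{MP}.

\begin{lemma}\label{lemma: jacquet}
Let $L$ be the centralizer of a subgroup $\Lambda\subset X_*^\sigma$, and let $\pi\in R^0(G)$. Let $\xi=(\tau,\phi)$ be a loop of $\cG^L$ such that $\tau$ is $L(\bK)$-conjugate to $\sigma$. Then $t(\Jac_L\pi)(\xi)=t(\pi)(\xi)$.
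\end{lemma}

\begin{proof}
Conjugation by an element of $L(\bK)$ identifies $G$ and $L$ with their forms with Frobenius $\tau$. So we may assume $\tau=\sigma$. Let $\xi$ be based at $(E,C)$. Then $E^\sigma$ is stable under translation by $\Lambda$. Choose a generic point $x\in E^\sigma$, lying in the facet $i$. An affine root vanishing at $x$ vanishes on $E^\sigma$, so it is an affine root of $L$. Hence the facet $i_L$ of $L$ determined by $x$ has the same flat, the same reductive pair and the same groupoid as $i$.

In this situation the Jacquet projection
\[
V^{G_x^+}\to(\Jac_LV)^{L_x^+}
\]
is bijective for every admissible representation $V$. This is \cite[Proposition 6.7]{MP} for the Levi subgroup attached to the facet of $x$. That subgroup can be taken inside $L$, and the case of $L$ follows by applying the result to both $G$ and $L$. The projection is equivariant for the stabilizer of $x$ in $L(K)$, so $f(\pi)_i=f(\Jac_L\pi)_{i_L}$. By Step~2 in the proof of Theorem~\ref{theorem: comparison}, both values at $\xi$ are computed from this one function.
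\end{proof}

A \emph{family} is a collection $\pi_b\in R^0(G_b)$ indexed by $b\in B(G)$. It determines $\pi_\tau\in R^0(G_\tau)$ for every $\tau$.

Let $\tau\in N\sigma$, and let $\Lambda\subset X_*^\tau$ be a subgroup whose rational span contains $\nu_\tau$. Let $L$ be the centralizer of $\Lambda$. The elements $\varpi^\lambda\tau$, for $\lambda\in\Lambda$, all act in the same way on $L$, so they define a single $K$-form $L_\tau$. Their Newton cocharacters $\nu_\tau+\lambda$ are central in $L$. Thus $L_\tau$ is a Levi subgroup over $K$ of each of the groups $G_{\varpi^\lambda\tau}$.

\begin{definition}
A family is \emph{exponential} in degree $\omega$ if, for all such $\tau$ and $\Lambda$, the function
\[
\Lambda\to\cF(L_\tau),\qquad\lambda\mapsto f(\Jac_{L_\tau}\pi_{\varpi^\lambda\tau})
\]
has exponential coordinates.
\end{definition}

By Lemma~\ref{lemma: jacquet}, this function does not depend on the parabolic subgroups chosen.

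\begin{proposition}\label{proposition: exponential}
A family $(\pi_b)$ is exponential if and only if the class function $t=(t(\pi_b))_b$ is exponential.
\end{proposition}

\begin{proof}
Take $\tau$, $\Lambda$ and $L$ as above. Let $\xi$ be a loop of $\cG^L$ at $(E,C)$ whose underlying element is $L(\bK)$-conjugate to $\tau$. Then $\Lambda\subset\Lambda_E$. Apply Lemma~\ref{lemma: jacquet} to the group $G_{\varpi^\lambda\tau}$ and the loop $\lambda\xi$. Since $\varpi^\lambda$ is central in $L$, the loops $\lambda\xi$ and $\xi$ are the same loop for the $K$-group $L_\tau$. We obtain
\begin{equation}\label{equation: jacquet}
t(\lambda\xi)=t(\Jac_{L_\tau}\pi_{\varpi^\lambda\tau})(\xi)\qquad(\lambda\in\Lambda).
\end{equation}
By Theorem~\ref{theorem: comparison}, the evaluations at these loops span the dual of $\cF(L_\tau)$. So if $t$ is exponential, the family is exponential.

Conversely, suppose the family is exponential, and let $\xi=(\tau,\phi)$ be any loop at $(E,C)$. We may take $\Lambda=\Lambda_E^\tau$ in \eqref{equation: jacquet}. Thus $\lambda\mapsto t(\lambda\xi)$ is exponential on $\Lambda_E^\tau$. By \eqref{equation: translate} it is invariant under $(1-\tau)\Lambda_E$. So it is exponential on the subgroup $\Lambda_E^\tau\oplus(1-\tau)\Lambda_E$, which has finite index in $\Lambda_E$. Replacing $\xi$ by its translates, we get the same conclusion on each coset. Hence the function is exponential on $\Lambda_E$.
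\end{proof}

\subsection{Models for representations}

\begin{definition}
An element $\bm\in\cK$ is a \emph{model}, of degree $\omega$, for $\pi\in R^0(G)$ if $\chi_\sigma(\bm)=f(\pi)$. It is a model for a family $(\pi_b)$ if $\chi_\tau(\bm)=f(\pi_\tau)$ for all $\tau\in N\sigma$.
\end{definition}

For $\omega=0$ the first condition is the one in \cite[Definition 5.3]{AC}. By Theorem~\ref{theorem: distributions}, it holds if and only if the distribution attached to $\chi_\sigma(\bm)$ equals the character of $\pi$ on all of $G(K)^\omega$.

\begin{theorem}\label{theorem: models}
Let $G$ be a connected reductive group over a non-archimedean local field, and fix any degree $\omega$.
\begin{enumerate}
\item[(a)] A family $(\pi_b)_{b\in B(G)}$ has a model if and only if it is exponential. The model is then unique.
\item[(b)] Every element of $\cK$ is the model of some family.
\item[(c)] Let $\Phi\subset B(G)$ be finite, and let $\pi_b\in R^0(G_b)$ be arbitrary for $b\in\Phi$. Then $(\pi_b)_{b\in\Phi}$ extends to a family which has a model.
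\end{enumerate}
In particular, every depth-zero representation of $G(K)$ of finite length has a model in every degree. The characteristic functions of the Frobenius-stable irreducible admissible coefficient systems form a basis of the space of all $(f(\pi_b))_b$ with $(\pi_b)$ exponential.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem: comparison}, $\bm$ is a model for $(\pi_b)$ exactly when its class function is $(t(\pi_b))_b$. So (a) follows from Propositions~\ref{proposition: traces} and \ref{proposition: exponential}. Part (b) follows from Theorem~\ref{theorem: distributions}(c), applied to each $G_b$.

For (c), let $t$ be the class function with component $t(\pi_b)$ for $b\in\Phi$ and $0$ otherwise. The loops with class in $\Phi$ have only finitely many Newton cocharacters. Choose $n\ge1$ so that no two distinct ones differ by an element of $nX_*$. For a loop $\xi=(\tau,\phi)$ at $(E,C)$, put
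\begin{equation}\label{equation: periodic}
t^\natural(\xi)=\sum_{\lambda\in n\Lambda_E^\tau}t(\lambda\xi).
\end{equation}
By \eqref{equation: translate}, at most one term is non-zero, and $t^\natural(\xi)=t(\xi)$ whenever $[\xi]\in\Phi$. The function $t^\natural$ is a class function. Moreover $\lambda\mapsto t^\natural(\lambda\xi)$ is invariant under $n\Lambda_E^\tau+(1-\tau)\Lambda_E$, which has finite index in $\Lambda_E$. So $t^\natural$ is exponential. By Proposition~\ref{proposition: traces} it comes from some $\bm\in\cK$. We now choose the remaining $\pi_b$ by (b).
\end{proof}

Let $m$ be the order of the group of automorphisms of $X_*$ induced by $N\rtimes\langle\sigma\rangle$. For an irreducible admissible $A$, choose $c=(E,C)$ with $V_A(c)\ne0$. Let $\mathcal{P}$ be the set of Frobenius-stable $A$ for which $m\Lambda_E$ acts trivially on $V_A(c)$. This is a finite set. Choose an isomorphism $\alpha$ for each of its members.

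\begin{corollary}\label{corollary: canonical}
Let $\pi\in R^0(G)$, and define $t^\natural$ by \eqref{equation: periodic} with $\Phi=\{[\sigma]\}$ and $n=1$. Then $\pi$ has the model
\[
\bm(\pi)=\sum_{A\in\mathcal{P}}a_A[A,\alpha],\qquad
a_A=\frac1{|\Gamma_c/m\Lambda_E|}\sum_\xi t^\natural(\xi)\trace(\xi^{-1},V_A(c)),
\]
where $\xi$ runs over the loops at $c$ modulo scalars and $m\Lambda_E$.

If $\pi$ is supercuspidal and the connected centre of $G$ is anisotropic, then $\bm(\pi)$ is the unique model for $\pi$ whose characteristic functions vanish on $G_b$ for all $b\ne[\sigma]$.
\end{corollary}

\begin{proof}
The only Newton cocharacter involved is $0$, so $n=1$ is allowed in the proof of Theorem~\ref{theorem: models}(c). For $\lambda\in\Lambda_E$, the element $m\lambda$ is congruent to $\sum_{j=0}^{m-1}\tau^j\lambda\in\Lambda_E^\tau$ modulo $(1-\tau)\Lambda_E$. So $t^\natural$ is invariant under $m\Lambda_E$. By the proof of Proposition~\ref{proposition: traces}, it is a combination of the $t_{A,\alpha}$ with $A\in\mathcal{P}$. For two such systems with the same $c$, the mean over $\xi$ of $\trace(\xi,V_{A'}(c))\trace(\xi^{-1},V_A(c))$ is the trace of a loop on $\Hom_{\Aut(c)}(V_A(c),V_{A'}(c))$. This is $1$ if $A=A'$ and $0$ otherwise, which gives the formula.

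Under the last hypotheses, a non-zero $\Lambda_E^\tau$ has a proper centralizer. So Lemma~\ref{lemma: jacquet}, applied to $G_\tau\cong G$, shows that $t(\pi)$ vanishes on every loop with $\Lambda_E^\tau\ne0$. Hence $t^\natural$ is the extension of $t(\pi)$ by zero. Uniqueness is Theorem~\ref{theorem: models}(a).
\end{proof}

\begin{remark}
Models also give the character at every other regular semisimple element $g$. Such an element is compact modulo the centre in a Levi subgroup $L$ attached to it. By Casselman's theorem \cite{Ca}, $\pi$ and $\Jac_L\pi$ have the same character value at $g$, for the parabolic subgroup contracted by $g$. This value is computed by a model for $\Jac_L\pi$, taken in the degree of $g$ in $\Omega_L$.
\end{remark}

\section{Examples}\label{section: examples}

Let $G=\SL(2)$, so that $\omega=0$. The group $W$ is generated by the reflections $s_0$ and $s_1$ in two adjacent vertices $(0)$ and $(1)$, and $X_*$ is generated by $s_0s_1$. The set $B(G)$ consists of $[\sigma]$ and the classes $b_n=[(s_0s_1)^n\sigma]$ for $n\ge1$. Each $G_{b_n}$ is a split torus. The flats are the vertices of $\Ap$ and $\Ap$ itself. We consider data $c=(\Ap,\cL[1])$, with $\cL$ a Kummer local system.

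\subsection{Failure of uniqueness on a single group}

If $\cL$ is constant, then $\Aut(c)=W\times\EE^\times$. Let $A^{\epsilon_0\epsilon_1}$ correspond to the character $s_j\mapsto\epsilon_j$, with $\sigma$ acting trivially. The class function of
\[
[A^{++}]+[A^{--}]-[A^{+-}]-[A^{-+}]
\]
vanishes at $w\sigma$ when $w$ has finite order. These are the loops at $c$ of class $[\sigma]$. So we have a non-zero model for the zero representation of $\SL(2,K)$. Its value at $(s_0s_1)^n\sigma$ is $2-2(-1)^n$, so it is detected on $G_{b_n}$ for odd $n$. Moreover $W$ has infinitely many irreducible representations, while each $\cF(G_b)$ is finite-dimensional. Hence no finite subset of $B(G)$ suffices for the uniqueness in Theorem~\ref{theorem: models}(a).

\subsection{A supercuspidal representation}

Let $\theta$ be a character of the non-split torus of $\SL(2,\mathbb{F}_q)$ with $\theta^2\ne1$. Let $\cL$ be the corresponding local system, and let $\pi_\theta$ be compactly induced from the associated cuspidal representation at the vertex $(0)$. Now $\Aut(c)=X_*\times\EE^\times$. Up to scalars and conjugation there are two loops, $\xi_0$ over $s_0\sigma$ and $\xi_1=(s_1s_0)\xi_0$ over $s_1\sigma$. They act on $X_*$ by $-1$. So there are exactly two Frobenius-stable irreducible systems $B^\pm$ attached to $c$, on which $s_0s_1$ acts by $\pm1$.

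Scale $\xi_0$ so that $t(\pi_\theta)(\xi_0)=1$, and let it act by $1$ on both $V_{B^\pm}(c)$. The parahoric restriction of $\pi_\theta$ at $(1)$ is zero, so $t(\pi_\theta)(\xi_1)=0$. Therefore
\[
\bm(\pi_\theta)=\tfrac12\bigl([B^+]+[B^-]\bigr).
\]
The two terms correspond to the stable and unstable combinations studied in \cite{BV}, and both are needed. Indeed, the component of either $B^\pm$ at $(1)$ is a Frobenius-stable character sheaf, so its characteristic function is non-zero by Lemma~\ref{lemma: basis}. The one-term model in \cite[Table 1]{AC} rests on the vanishing of this function, asserted in \cite[Proposition 5.2 and \S6.1]{AC}. It should be replaced by the sum above.

\end{document}
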